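\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\real}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}{\tilde p}
\newcommand{\tK}{\tilde K}
\newcommand{\tU}{\tilde U}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Local perturbations of kernels\\ and equivalence of heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two subcritical elliptic operators which agree outside a compact set and whose heat kernels do not decay exponentially. We prove that for large times the heat kernels dominate each other, uniformly in space, up to an arbitrarily small relative change of time. No symmetry and no geometric assumptions are needed. The change of time cannot be avoided, which disproves the conjecture that such heat kernels are always equivalent. For Schr\"odinger perturbations of symmetric kernels we give a necessary and sufficient condition for equivalence, which involves the unperturbed kernel at one point only.
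\end{abstract}

\section{Introduction}

Let $p(t,x,y)=(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}$ be the Gaussian kernel on $\real^d$, and let $V$ be bounded with compact support. The heat kernel of $\Delta+V$ is the Schr\"odinger perturbation $p^V=\sum_{n\ge0}p_n$, where $p_0=p$ and
\begin{equation}\label{series}
p_n(t,x,y)=\int_0^t\!\int p_{n-1}(s,x,z)V(z)p(t-s,z,y)\,dz\,ds .
\end{equation}
The series makes sense for every transition density $p$ on a space $X$. Bogdan, Hansen and Jakubowski \cite{BHJ} estimate it by cutting the time axis into slices on which the perturbation is small. Each slice costs a constant factor, so the resulting bound for $p^V/p$ grows exponentially in $t$. Such growth does occur if $V$ creates a bound state.

Suppose, however, that $p$ and $p^V$ are both {\it subcritical}, that is, integrable at $t=\infty$, and that $p$ does not decay exponentially in $t$. For elliptic operators the two Green functions are then comparable \cite{P88}. It has been conjectured that the heat kernels are comparable as well:
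\begin{equation}\label{conj}
p^V\approx p\quad\text{on }(0,\infty)\times X\times X,
\end{equation}
where $\approx$ means that the ratio lies between two positive constants. See Fraas, Krej\v{c}i\v{r}\'{\i}k and Pinchover \cite{FKP}, the survey \cite{P13}, and Ganguly and Pinchover \cite{GP}.

We show that \eqref{conj} is false, and that a slightly weaker statement is always true. By our main result, Theorem~\ref{cont}, for every $\ve>0$,
\begin{equation}\label{window}
\tp(t,x,y)\le C_\ve\sup_{|s-t|\le\ve t}p(s,x,y),\qquad
p(t,x,y)\le C_\ve\sup_{|s-t|\le\ve t}\tp(s,x,y),
\end{equation}
for $\tp=p^V$ and all $t,x,y$. The only further assumption is a local Harnack inequality. In particular, \eqref{window} holds for second order elliptic operators, symmetric or not, on arbitrary manifolds. For large $t$ it even holds if all the coefficients are changed on a compact set (Example~\ref{elliptic}). These results come from Theorem~\ref{main} on powers of general kernels.

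The window $\ve t$ is optimal. In Example~\ref{counter} we show that no window of length $o(t)$, prescribed in advance, works for all Schr\"odinger operators on $\real^d$. For the operator constructed there, \eqref{conj} fails for every nontrivial $V$ of constant sign.

In Theorem~\ref{exact} we determine when \eqref{conj} is true for a symmetric $p$. Fix a point $o$ and let $k_n=p(n,o,o)$. Then \eqref{conj} holds for all subcritical perturbations if and only if
\begin{equation}\label{glob}
\sup_n\ \sum_{0<i<n}\frac{k_ik_{n-i}}{k_n}<\infty
\end{equation}
and
\begin{equation}\label{loc}
\lim_{L\to\infty}\ \sup_n\sum_{L<i\le n/L}\frac{k_ik_n}{k_{n+i}}=0 .
\end{equation}
These are counterparts of the {\it global boundedness} and {\it local smallness} of \cite{BHJ}. Here they are also necessary, and no off-diagonal information on $p$ enters.

Earlier results on this problem assume global information on $p$. In \cite{BHJ08,BHJ,GP} comparability is derived from inequalities like $p_1\le\beta p$, required for all $x,y$. Gaussian bounds for subcritical perturbations on manifolds with Gaussian heat kernels are given in \cite{T,D}. For the Gaussian kernel itself, \cite{BS} gives estimates with an arbitrarily small loss in the exponent, and \cite{BDS} studies estimates with no loss. For random walks on groups, stability of the on-diagonal decay up to a constant factor in time is proved in \cite{PS}.

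We use Nummelin's splitting and first-entrance--last-exit decomposition \cite{N}. Conditions like \eqref{glob} are familiar from the theory of subexponential distributions \cite{CNW,SW}. The new step is Lemma~\ref{delete}. We divide the long excursions of a path into $N$ groups and delete the shortest group. This takes away at most $1/N$ of the time. Since long excursions are rare, it pays for the perturbation along the rest of the path.

Section~\ref{sec:k} introduces local modifications of kernels and the expansion over excursions. Section~\ref{sec:l} contains the estimates for general kernels. In Section~\ref{sec:a} we apply them to transition densities and construct the counterexample.

\section{Kernels and local modifications}\label{sec:k}

Let $(E,\mathcal E,m)$ be a $\sigma$-finite measure space. A {\it kernel} is a measurable function $K\colon E\times E\to[0,\infty]$. For measurable $f,g\ge0$ we write
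$$
Kf(x)=\int K(x,y)f(y)\,m(dy),\qquad gK(y)=\int g(x)K(x,y)\,m(dx),
$$
$\la g,f\ra=\int gf\,dm$ and $(f\otimes g)(x,y)=f(x)g(y)$. Kernels are composed by integration, and $K^0$ acts as the identity. Inequalities between kernels hold at every point. For a nonnegative sequence $a$ we let $\|a\|=\sum_na_n$, and $a^{*j}$ is its $j$-th convolution power, with $a^{*0}=\delta_0$. The constants $C$ and $c$ may change from line to line.

We fix measurable $\sigma,\nu\colon E\to[0,\infty)$ with $0<\la\nu,\sigma\ra<\infty$. A kernel $K$ is {\it admissible} if it is finite-valued and $K\ge2\,\sigma\otimes\nu$. Its {\it return sequence} is given by $U_0=1$ and $U_n=\la\nu,K^{n-1}\sigma\ra$ for $n\ge1$. Since $K\ge\sigma\otimes\nu$, we have $U_{n+i}\ge U_nU_i>0$ and
\begin{equation}\label{incr}
U_1K^n\sigma\le K^{n+1}\sigma,\qquad U_1\,\nu K^n\le\nu K^{n+1}.
\end{equation}
We call $K$ {\it transient} if $\|U\|<\infty$. By Fekete's lemma, $\varrho(K):=\lim U_n^{1/n}$ then exists, and it is at most $1$. If $\varrho(K)=1$, then for every $c>0$ there is $C$ such that
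\begin{equation}\label{subexp}
e^{-cn}\le CU_n,\qquad n\ge0 .
\end{equation}
Two admissible kernels $K,\tK$ are {\it local modifications} of each other if, for some $C$ and some integer $\ell\ge0$,
\begin{equation}\label{mod}
\tK\le K+C\,K^\ell\sigma\otimes\nu K^\ell,\qquad
K\le\tK+C\,\tK^\ell\sigma\otimes\nu\tK^\ell .
\end{equation}
The return sequence of $\tK$ is denoted by $\tU$.

\begin{example}
Let $E$ be countable, with counting measure. Let $K,\tK$ be irreducible nonnegative matrices which differ in finitely many entries and are positive at some $(o,o)$. Take $\nu=1_{\{o\}}$ and let $\sigma$ be a small multiple of $\nu$. Then \eqref{mod} holds for large $\ell$. Heat kernels are discussed in Section~\ref{sec:a}.
\end{example}

\begin{lemma}\label{dom}
If \eqref{mod} holds and $\tK$ is transient, then for every $n$ there are $n'$ and $C$ such that $K^n\sigma\le C\tK^{n'}\sigma$ and $\nu K^n\le C\nu\tK^{n'}$.
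\end{lemma}
\begin{proof}
We have $K\tK^{i}\sigma\le\tK^{i+1}\sigma+C\tU_{\ell+i+1}\tK^\ell\sigma$. The first inequality follows by induction and \eqref{incr}. The second one is dual.
\end{proof}

Now let $T=R+D$ be a sum of two kernels and let $\phi,\psi\ge0$. We put
$$Z_0=1,\qquad Z_n=\la\psi,T^{n-1}\phi\ra,\quad n\ge1 .$$
Expanding $T^{n-1}$, we obtain words $W$ of length $n-1$ in the letters $R$ and $D$. If $D$ occurs at the positions $i_1<\dots<i_r$, then we call $i_1,i_2-i_1,\dots,n-i_r$ the {\it gaps} of $W$. The word without $D$ has the single gap $n$.

Given an integer $L\ge0$, we call a gap {\it long} if it exceeds $L$, and {\it short} otherwise. Let $A_0=1$. For $n\ge1$, let $A_n$ be the sum of $\la\psi,W\phi\ra$ over the words of length $n-1$ with no long gap. Thus $A\le Z$, and $A_n=Z_n$ for $n\le L$. Let $\rho_n=\la\psi,R^{n-1}\phi\ra$ for $n>L$, and $\rho_n=0$ otherwise.

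\begin{lemma}\label{words}
If $D\le\phi\otimes\psi$, then for $n\ge1$,
\begin{equation}\label{fl}
T^n\le R^n+\sum_{a+v+b=n-1}Z_v\;R^a\phi\otimes\psi R^b ,
\end{equation}
where $a,v,b\ge0$, and
\begin{equation}\label{exc}
Z\le\sum_{j\ge0}A^{*(j+1)}*\rho^{*j}.
\end{equation}
If $D\ge\phi\otimes\psi$, then the reverse inequalities hold.
\end{lemma}
\begin{proof}
For \eqref{fl}, we sort the words of length $n$ containing $D$ by the first and the last position of $D$, say $a+1$ and $a+1+v$. We replace these one or two letters by $\phi\otimes\psi$.

For \eqref{exc}, consider a word $W$ with exactly $j$ long gaps. They split the list of all gaps into $j+1$ strings of short gaps, some of which may be empty. We replace every $D$ adjacent to a long gap by $\phi\otimes\psi$. Then $\la\psi,W\phi\ra$ becomes a product. A long gap $u$ contributes the factor $\rho_u$. A string of total length $v\ge1$ contributes one of the summands of $A_v$, and an empty string contributes $A_0=1$. Every choice of $j$ long gaps and $j+1$ strings comes from exactly one word. Summation gives \eqref{exc}, or its reverse.
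\end{proof}

Let $g=\sum_{n\ge0}\la\psi,T^n\phi\ra$ and $h>0$. Expanding the powers, we also get
\begin{equation}\label{rank}
\sum_{n\ge0}\la\psi,(T+h\,\phi\otimes\psi)^n\phi\ra=\sum_{j\ge1}h^{j-1}g^j .
\end{equation}

\begin{lemma}\label{short}
Let $D\le\phi\otimes\psi$ and $G:=\|Z\|<\infty$. For every $L\ge1$ there is $c>0$ such that $\sum_ne^{cn}A_n\le2G$.
\end{lemma}
\begin{proof}
A word counted in $A_n$ contains at least $n/L-1$ letters $D$. With $h=1/G$ we obtain, for $n\ge1$,
$$
(1+h)^{n/L-1}A_n\le\la\psi,(R+(1+h)D)^{n-1}\phi\ra\le\la\psi,(T+h\,\phi\otimes\psi)^{n-1}\phi\ra .
$$
The right-hand side is summable by \eqref{rank}, because $g=G-1$. Since $\|A\|\le G$, the claim follows by dominated convergence as $c\to0$.
\end{proof}

It is important below that the bound $2G$ does not depend on $L$.

\section{Localization on long excursions}\label{sec:l}

We begin with an inequality for sequences.

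\begin{lemma}\label{delete}
Let $F\ge0$ be summable, $F_0=0$ and $U=\sum_{j\ge0}F^{*j}$. Let $Z\ge0$ be a sequence, let $\Lambda,G\ge1$, and let $\ell\ge0$ be an integer. Suppose that for every $L\ge1$ there are sequences $A,\rho\ge0$ and $c>0$ such that \eqref{exc} holds and
$$
\rho_n\le\Lambda\,1_{n>L}\,F_{n+\ell},\qquad\sum_ne^{cn}A_n\le2G .
$$
Then for every $\ve\in(0,1)$ there are $c'>0$ and a summable $\pi\colon\mathbb Z\to[0,\infty)$ such that
$$
Z_n\le4Ge^{-c'n}+\sum_{|u|\le\ve n}\pi_uU_{n-u},\qquad n\ge0 .
$$
\end{lemma}
\begin{proof}
We fix an integer $N\ge2/\ve$. Then we choose $L\ge\ell/\ve$ so large that
\begin{equation}\label{choice}
(2\Lambda G)^N\|\rho\|\le1/2 .
\end{equation}
By \eqref{exc}, $Z_n\le\sum_j\sum_vA^{*(j+1)}_v\rho^{*j}_{n-v}$. The terms with $v>n/N$ add up to at most
$$
e^{-cn/N}\sum_{j\ge0}(2G)^{j+1}\|\rho\|^j\le4Ge^{-cn/N}.
$$

Consider a nonzero term with $v\le n/N$. Then $jL\le n$. Let $i=\lfloor j/N\rfloor$. Among $j$ numbers with sum $n-v$ we single out $N$ disjoint groups of $i$ numbers each. One of the groups has sum at most $n/N$. Hence
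$$
\rho^{*j}_{n-v}\le N\sum_{w\le n/N}\rho^{*i}_w\,\rho^{*(j-i)}_{n-v-w}
\le N\Lambda^j\sum_{w\le n/N}\rho^{*i}_w\,U_{n-v-w+(j-i)\ell},
$$
where we used $F^{*(j-i)}\le U$. The shift $u=v+w-(j-i)\ell$ satisfies
$$-\ve n\le-\ell n/L\le u\le2n/N\le\ve n .$$
We may therefore take
$$
\pi=\sum_{j\ge0}N\Lambda^j\,A^{*(j+1)}*\rho^{*\lfloor j/N\rfloor}*\delta_{-(j-\lfloor j/N\rfloor)\ell}.
$$
Its total mass is at most $2GN\sum_j(2\Lambda G)^j\|\rho\|^{\lfloor j/N\rfloor}$, which is finite by \eqref{choice}.
\end{proof}

\begin{theorem}\label{main}
Let $K$ and $\tK$ be transient admissible kernels which are local modifications of each other, and let $\varrho(K)=1$. Then $\varrho(\tK)=1$. For every $\ve\in(0,1)$ there are $n_0$ and a summable $\pi\colon\mathbb Z\to[0,\infty)$ such that for $n\ge n_0$,
\begin{equation}\label{mainest}
\tK^n\le\sum_{|u|\le\ve n}\pi_uK^{n-u}\quad\text{and}\quad
K^n\le\sum_{|u|\le\ve n}\pi_u\tK^{n-u}\quad\text{on }E\times E .
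\end{equation}
\end{theorem}
\begin{proof}
At first we do not use the assumption $\varrho(K)=1$. Let $R=K-\sigma\otimes\nu$, $F_0=0$ and $F_n=\la\nu,R^{n-1}\sigma\ra$. Lemma~\ref{words} with $D=\sigma\otimes\nu$ and $L=0$ yields
\begin{equation}\label{renew}
U=\sum_{j\ge0}F^{*j},\qquad K^n=R^n+\sum_{a+v+b=n-1}U_v\;R^a\sigma\otimes\nu R^b .
\end{equation}
In particular, $F\le U$ is summable. Since $R\ge K/2$, it follows from \eqref{incr} and \eqref{mod} that, for some $\Lambda\ge1$,
$$
\tK\le R+\phi\otimes\psi,\qquad\text{where }\ \phi=\Lambda R^\ell\sigma,\quad\psi=\nu R^\ell .
$$
We write $\tK=R'+D$ with $R'=\min(\tK,R)$, so that $0\le D\le\phi\otimes\psi$. Let $Z$, $A$ and $\rho$ correspond to this decomposition, as in Section~\ref{sec:k}. By \eqref{incr} we have $\tU\le CZ$. By Lemma~\ref{dom} and the transience of $\tK$ we have $G=\|Z\|<\infty$. Furthermore,
\begin{equation}\label{rhoF}
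\rho_n\le1_{n>L}\la\psi,R^{n-1}\phi\ra=\Lambda\,1_{n>L}\,F_{n+2\ell}.
\end{equation}

Suppose that $\varrho(K)<1$, so that $F$ has an exponential moment. We choose $L$ with $\|\rho\|\le1/(8G)$. By Lemma~\ref{short}, there is $c>0$ such that $\sum e^{cn}A_n\le2G$ and $\sum e^{cn}\rho_n\le1/(4G)$. Then \eqref{exc} gives $\sum e^{cn}Z_n<\infty$, hence $\varrho(\tK)<1$. Exchanging the kernels, we see that $\varrho(K)=1$ if and only if $\varrho(\tK)=1$. So it is enough to prove the first inequality in \eqref{mainest}.

Let $\varrho(K)=1$. By Lemmas~\ref{words} and \ref{short} and by \eqref{rhoF}, we may apply Lemma~\ref{delete} with $2\ell$ and $\ve/2$ in place of $\ell$ and $\ve$. By \eqref{subexp}, the exponential term can be absorbed by increasing $\pi_0$. Thus
$$Z_v\le\sum_{|u|\le\ve v/2}\pi_uU_{v-u},\qquad v\ge0 .$$
We insert this into \eqref{fl} and compare with \eqref{renew}:
\begin{align*}
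\tK^n&\le R^n+\Lambda\sum_{|u|\le\ve n/2}\pi_u\sum_{\substack{a+v+b=n-1\\ v\ge u}}U_{v-u}\;R^{a+\ell}\sigma\otimes\nu R^{b+\ell}\\
&\le K^n+\Lambda\sum_{|u|\le\ve n/2}\pi_uK^{n+2\ell-u}.
\end{align*}
For $n\ge4\ell/\ve$ this has the required form.
\end{proof}

\begin{remark}
Summation of \eqref{mainest} gives $\sum_{n\ge n_0}\tK^n\le\|\pi\|\sum_{n\ge1}K^n$. So the transience of $\tK$ is necessary for \eqref{mainest}.
\end{remark}

To remove the window we need more. For a positive sequence $k=(k_n)_{n\ge1}$ let $k_{>L}$ be the sequence $(1_{n>L}k_n)$. We consider the following condition:
\begin{equation}\label{S}
\text{for every $\delta>0$ there are $L,C$ such that }\ (k_{>L})^{*j}\le C\delta^jk\ \text{ for all }j\ge1 .
\end{equation}
It is preserved if $k$ is replaced by a comparable sequence.

\begin{corollary}\label{nowin}
In the setting of Theorem~\ref{main}, suppose that $U_{n+1}\le CU_n$ for all $n$, and that $(U_n)_{n\ge1}$ satisfies \eqref{S}. Then $\tU\le CU$.
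\end{corollary}
\begin{proof}
By \eqref{rhoF}, $\rho\le\Lambda'U_{>L}$, with $\Lambda'$ independent of $L$. We choose $L$ according to \eqref{S} with $\delta=1/(4G\Lambda')$. Then $\rho^{*j}\le C(4G)^{-j}U$ for $j\ge0$. Let $c$ be as in Lemma~\ref{short}. By \eqref{subexp}, $U_{n-v}\le U_n/U_v\le Ce^{cv}U_n$. Hence $A^{*(j+1)}*U\le C(2G)^{j+1}U$, with $C$ independent of $j$. Now \eqref{exc} gives $\tU\le CZ\le CU$.
\end{proof}

\begin{proposition}\label{explicit}
A positive log-convex sequence $k$ satisfies \eqref{S} if and only if it satisfies \eqref{glob} and \eqref{loc}.
\end{proposition}
\begin{proof}
Let $w(i,n)=k_ik_n/k_{n+i}$. By log-convexity, $w(i,n)$ is nonincreasing in $n$. Let $\eta_L$ be the supremum in \eqref{loc}. We will use the identity
\begin{equation}\label{tele}
\frac{k_uk_{i_1}\cdots k_{i_r}}{k_{u+i_1+\dots+i_r}}=\prod_{a=1}^rw(i_a,\,u+i_1+\dots+i_{a-1}).
\end{equation}

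Assume \eqref{glob} and \eqref{loc}. Then $k^{*j}\le C^jk$ for all $j$. Fix $L\ge1$, let $N=2L$ and $j>N$. In a term of $(k_{>L})^{*j}_n$ we select the $N$ largest indices. There are at most $j^N$ possibilities for their positions. Their sum $u$ lies in $[n/j,n]$, so there are at most $j+1$ possibilities for the power of two $u_0$ with $u_0\le u<2u_0$. The remaining $j-N$ indices are at most $u/N$, so they lie in $(L,u_0/L]$, and they determine $u$. We first sum over the selected indices, which gives at most $C^Nk_u$. Then we use \eqref{tele} and $w(i,u')\le w(i,u_0)$ for $u'\ge u_0$. We obtain
$$(k_{>L})^{*j}_n\le(j+1)j^NC^N\eta_L^{\,j-N}k_n .$$
This proves \eqref{S} for every $\delta>\eta_L$, hence for every $\delta>0$.

Conversely, assume \eqref{S}, and let $L_0$ and $C$ correspond to a given $\delta$. The case $j=2$ bounds the part of the sum in \eqref{glob} with $L_0<i<n-L_0$. The rest is at most $2\sum_{i\le L_0}w(i,1)$. This proves \eqref{glob}.

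Let $L\ge L_0+3$, $j=\lfloor L/2\rfloor$ and $n\ge L(L+1)$; for smaller $n$ the sum in \eqref{loc} is empty. We sum \eqref{tele}, with $r=j$, over $n/4<u\le n/2$ and $L<i_1,\dots,i_j\le n/L$. There are at least $n/8$ values of $u$, all greater than $L_0$, and all the partial sums are at most $n$. Therefore
$$
\frac n8\Big(\sum_{L<i\le n/L}w(i,n)\Big)^j\le\sum_{t=1}^n\frac{(k_{>L_0})^{*(j+1)}_t}{k_t}\le nC\delta^{j+1}.
$$
It follows that $\limsup_L\eta_L\le\delta$, which proves \eqref{loc}.
\end{proof}

\section{Examples and Applications}\label{sec:a}

Let $(X,m)$ be a $\sigma$-finite measure space. A {\it transition density} is a measurable function $p\colon(0,\infty)\times X\times X\to(0,\infty)$ satisfying the Chapman--Kolmogorov equations. We do not assume that $p$ is symmetric or sub-Markovian.

We fix a set $B$ with $0<m(B)<\infty$ and a point $o\in B$. All transition densities below are assumed to satisfy the {\it local Harnack inequality}: for every $\delta\in(0,1)$ there is $C$ such that
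\begin{equation}\label{har}
p(s,z,y)\le Cp(s+h,z',y),\qquad p(s,y,z)\le Cp(s+h,y,z')
\end{equation}
for $z,z'\in B$, $y\in X$, $s\ge\delta$ and $\delta\le h\le1/\delta$. By the Chapman--Kolmogorov equations it suffices to verify this for $s=\delta$. It follows that $p\approx1$ on $I\times B\times B$ for every compact interval $I\subset(0,\infty)$.

Let $k(t)=p(t,o,o)$. We say that $p$ is {\it subcritical} if $\int_1^\infty k(t)\,dt<\infty$, and that $p$ has {\it no exponential decay} if $t^{-1}\log k(t)\to0$ as $t\to\infty$. Two transition densities $p,\tp$ {\it differ locally} if, for some $C$ and some integer $\ell\ge1$,
\begin{equation}\label{diff}
\tp(t,x,y)\le p(t,x,y)+Cp(\ell,x,o)p(\ell,o,y),\qquad1\le t\le2,\quad x,y\in X,
\end{equation}
and the same holds with $p$ and $\tp$ interchanged.

\begin{theorem}\label{cont}
Let $p$ and $\tp$ be subcritical and differ locally, and let $p$ have no exponential decay. Then for every $\ve\in(0,1)$ there are $C_\ve$ and $t_0$ such that \eqref{window} holds for all $t\ge t_0$ and $x,y\in X$.
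\end{theorem}
\begin{proof}
Let $K=p(1,\cdot,\cdot)$, $\tK=\tp(1,\cdot,\cdot)$, $\nu=1_B$ and $\sigma=c1_B$. Both kernels are admissible if $c$ is small. By \eqref{har},
$$C^{-1}k(n-3+\tau)\le U_n\le Ck(n+\tau),\qquad n\ge4,\quad0\le\tau\le1,$$
and similarly for $\tU$. So the kernels are transient and $\varrho(K)=1$. Also by \eqref{har}, $p(\ell,\cdot,o)\le CK^{\ell+1}\sigma$ and $p(\ell,o,\cdot)\le C\nu K^{\ell+1}$. Hence \eqref{diff} implies \eqref{mod}, and Theorem~\ref{main} applies.

Let $t=n+\tau$, where $n$ is a large integer and $1\le\tau<2$. We apply \eqref{mainest}, with $\ve/2$, to the function $\tp(\tau,\cdot,y)$. By \eqref{diff},
$$
\tp(t,x,y)\le\sum_{|u|\le\ve n/2}\pi_u\big[p(t-u,x,y)+Cp(n-u+\ell,x,o)p(\ell,o,y)\big].
$$
For $a\ge1$, \eqref{har} gives
$$
p(a,x,o)p(\ell,o,y)\le C\int_Bp(a+1,x,z)p(\ell+1,z,y)\,m(dz)\le Cp(a+\ell+2,x,y).
$$
If $t$ is large, then all the resulting times differ from $t$ by at most $\ve t$. This proves the first inequality in \eqref{window}. The second one follows in the same way.
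\end{proof}

\begin{example}\label{pot}
Let $V$ be bounded and vanish off $B$. We define $p^V$ by \eqref{series}, with $m(dz)$ in place of $dz$, and we abbreviate the integral there to $p_{n-1}Vp$. The following rules for bounded potentials are standard, see \cite{BHJ08}. The function $p^V$ is a transition density, it increases with $V$, and
$$
(p^V)^W=p^{V+W},\qquad p^V=p+p^VVp,\qquad e^{-t\|V\|_\infty}p\le p^V\le e^{t\|V\|_\infty}p .
$$
In particular, $p^V$ satisfies \eqref{har}. For $0<s\le1$ we have
\begin{equation}\label{mass}
\int_Bp(s,x,z)\,m(dz)\le C\int_Bp(s,x,z)p(3-s,z,o)\,m(dz)\le Cp(3,x,o).
\end{equation}
Let $1\le t\le2$. For $s\le t/2$ and $z\in B$ we have $p(t-s,z,y)\le Cp(3,o,y)$. Using this, \eqref{mass}, and the dual bounds for $s>t/2$, we get
\begin{equation}\label{onestep}
|p^V-p|(t,x,y)\le C\|V\|_\infty e^{2\|V\|_\infty}\,p(3,x,o)p(3,o,y).
\end{equation}
Thus $p$ and $p^V$ differ locally. They are also comparable for $t\le t_0$. Consequently, {\it if $p$ and $p^V$ are subcritical and $p$ has no exponential decay, then \eqref{window} holds for $\tp=p^V$, all $t>0$ and all $x,y\in X$.}
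\end{example}

\begin{example}\label{elliptic}
Let $X$ be a connected noncompact manifold with a smooth positive measure $m$. Let $\cL u=\operatorname{div}(a\nabla u)+b\cdot\nabla u+cu$ have smooth real coefficients, with $a$ positive definite. Nothing is assumed at infinity. The minimal heat kernel $p$, which we suppose to be finite, is the increasing limit of the Dirichlet heat kernels of an exhaustion $(X_j)$.

The parabolic Harnack inequality \cite{A} gives \eqref{har} for every compact $B$. Subcriticality has its usual meaning, and the absence of exponential decay means that the generalized principal eigenvalue is zero \cite{P13}.

Let $\tilde\cL$ be another such operator, with heat kernel $\tp$, and let $\tilde\cL=\cL$ outside a compact set. We claim that $p$ and $\tp$ differ locally. Let $O\Subset O'\Subset X$ be smooth domains, where $O$ contains $o$ and that compact set. We first show that
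\begin{equation}\label{tails}
\tp(3,x,o)\le Cp(4,x,o),\qquad\tp(3,o,y)\le Cp(4,o,y),\qquad x,y\in X .
\end{equation}
The first inequality is clear for $x\in\overline O$. On $(0,3]\times\partial O$ we have $\tp(s,\cdot,o)\le Cp(s+1,\cdot,o)$. By the maximum principle in $X_j\setminus\overline O$, letting $j\to\infty$, this extends to $(0,3]\times(X\setminus O)$. The second inequality follows by considering the adjoint operators.

Let $1\le t\le2$. If $y\in\overline{O'}$, then $\tp(t,x,y)\le C\tp(3,x,o)$ and $p(4,o,y)\ge c$. So \eqref{tails} gives \eqref{diff} with $\ell=4$.

If $y\notin\overline{O'}$, then $(s,z)\mapsto\tp(s,z,y)$, extended by $0$ for $s\le0$, solves $\partial_su=\tilde\cL u$ in $\real\times O'$. By the Harnack inequality and \eqref{tails},
$$\tp(s,z,y)\le Cp(4,o,y)\le Cp(4,o,y)\,p(s+1,z,o),\qquad z\in\overline O,\quad0<s\le2 .$$
This gives \eqref{diff} for $x\in\overline O$. Next, subtract the Dirichlet kernel of $X_j\setminus\overline O$, which is common to both operators, from the Dirichlet kernel of $\tilde\cL$ in $X_j$. The difference solves $\partial_su=\cL u$ in $X_j\setminus\overline O$. It vanishes initially and on $\partial X_j$, and it satisfies the above bound on $\partial O$. By the maximum principle, letting $j\to\infty$,
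$$\tp(t,x,y)\le p(t,x,y)+Cp(4,o,y)\,p(t+1,x,o),\qquad x\notin\overline O .$$
Since $p(t+1,x,o)\le Cp(4,x,o)$, we obtain \eqref{diff}. The roles of $p$ and $\tp$ may be exchanged, so the claim is proved.

Thus {\it if $\cL$ and $\tilde\cL$ are subcritical and agree outside a compact set, and $\cL$ has generalized principal eigenvalue zero, then \eqref{window} holds for $t\ge t_0$ and all $x,y$.}
\end{example}

We now turn to \eqref{conj}. From here on, $V$ is bounded and vanishes off $B$.

\begin{lemma}\label{red}
If $C\ge1$ and $p^V\le Cp$ on $(0,\infty)\times B\times B$, then $p^V\le4Cp$ everywhere.
\end{lemma}
\begin{proof}
Let $q_0=\|V\|_\infty1_B$, $q=q_0+V$ and $r=p^{-q_0}$. Then $0\le q\le2q_0$, $p^V=r^q$ and $p=r^{q_0}$. By \eqref{series},
$$p^V=r+rqr+rq\,p^Vqr,\qquad p=r+rq_0r+rq_0\,p\,q_0r .$$
The middle factors of the last terms are evaluated on $B\times B$ only.
\end{proof}

\begin{theorem}\label{exact}
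Let $p$ be symmetric and subcritical, with no exponential decay, and let $k_n=p(n,o,o)$.
\begin{enumerate}
\item[\rm(a)] We have $p^V\approx p$ if and only if $p^V(n,o,o)\approx k_n$ for integers $n\ge1$.
\item[\rm(b)] If \eqref{glob} holds, then there is $\eta>0$ such that $p^V\approx p$ whenever $V\le\eta$. If \eqref{glob} fails, then $p^V\not\approx p$ whenever $V$ has constant sign and $\int|V|\,dm>0$.
\item[\rm(c)] We have $p^V\approx p$ for all $V$ such that $p^V$ is subcritical if and only if \eqref{glob} and \eqref{loc} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
By the Cauchy--Schwarz inequality, $k(t)$ is log-convex. Being integrable at infinity, it is nonincreasing. Together with \eqref{har} this gives
\begin{equation}\label{flat}
p(t,z,w)\approx k(s),\qquad z,w\in B,\quad s,t\ge1,\quad|s-t|\le3 .
\end{equation}

(a) Let $t\ge2$, $n=\lfloor t\rfloor$ and $z,w\in B$. By \eqref{har},
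$$C^{-1}p^V(n-1,o,o)\le p^V(t,z,w)\le Cp^V(n+2,o,o).$$
In view of \eqref{flat}, an upper or lower bound for $p^V/p$ at the points $(n,o,o)$ extends to $[2,\infty)\times B\times B$. It is automatic for $t\le2$. By Lemma~\ref{red}, applied to $p^V$ or to $p=(p^V)^{-V}$, it extends to all points.

(b) Assume \eqref{glob} and let $p_1=p1_Bp$. For $t\le2$ we have $p_1\le2p$. For $t>2$ we split the time integral at $1$ and $t-1$. By \eqref{mass}, \eqref{flat} and \eqref{glob},
$$p_1(t,z,w)\le Ck(t)+C\int_1^{t-1}k(s)k(t-s)\,ds\le Ck(t),\qquad z,w\in B .$$
So $p_1\le\beta p$ on $(0,\infty)\times B\times B$, for some $\beta$. By induction, the terms of the series for $p^{1_B}$ satisfy $p_n\le\beta^np$ there. Hence $p^{\eta1_B}\le2p$ there, if $\eta=1/(2\beta)$.

For the lower bound we use Jensen's inequality, cf.\ \cite{BHJ08}. The function $\theta\mapsto p^{-\theta1_B}(t,x,y)$ is completely monotone, because $(p^{-\theta1_B})^{h1_B}$ is a power series in $h$ with nonnegative coefficients. It is therefore log-convex, and
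$$p^{-\theta1_B}\ge p\,e^{-\theta p_1/p}\ge e^{-\theta\beta}p\quad\text{on }(0,\infty)\times B\times B,\qquad\theta\ge0 .$$
By monotonicity in $V$ and by (a), $p^V\approx p$ whenever $V\le\eta$.

Conversely, $p^V\ge pVp$ if $V\ge0$, and $p\ge p^V|V|p^V$ if $V\le0$. In both cases $p^V\approx p$ implies $p|V|p\le Cp$. Evaluating this at $(n+2,o,o)$ and using \eqref{flat}, we get \eqref{glob}, provided that $\int|V|\,dm>0$.

(c) Assume \eqref{glob} and \eqref{loc}, and let $p^V$ be subcritical. By Proposition~\ref{explicit}, $k$ satisfies \eqref{S}. Let $K$ and $\tK$ be as in the proof of Theorem~\ref{cont}, with $\tp=p^V$. By \eqref{flat}, $U_n\approx k_n$. Corollary~\ref{nowin} gives $p^V(n,o,o)\le C\tU_{n+2}\le Ck_n$. By (b), $p^V\ge p^{-\|V\|_\infty1_B}\ge cp$. So $p^V\approx p$ by (a).

For the converse it suffices to verify \eqref{S}. For $\theta\ge0$ let $K_\theta=p^{\theta1_B}(1,\cdot,\cdot)$ and $G_\theta=\sum_{n\ge0}\la1_B,K_\theta^n1_B\ra$. Then $G_\theta<\infty$ if and only if $p^{\theta1_B}$ is subcritical. Since $p_1(1,\cdot,\cdot)$ is bounded below on $B\times B$, there is $c_0>0$ such that
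\begin{equation}\label{below}
K_\theta-K\ge c_0\,\theta\,1_B\otimes1_B .
\end{equation}
If $G_\theta<\infty$, then $G_{\theta+h}<\infty$ for small $h>0$. Indeed, \eqref{onestep} for $p^{\theta1_B}$ gives $K_{\theta+h}\le K_\theta+Ch\,\phi\otimes\psi$ for $h\le1$, where $\phi=\psi=p^{\theta1_B}(3,\cdot,o)\ge c1_B$, and we may use \eqref{rank}. Thus $\{\theta:G_\theta<\infty\}=[0,\theta_c)$ with $0<\theta_c\le\infty$. Moreover, $G_\theta\to\infty$ as $\theta\uparrow\theta_c$. This follows by monotone convergence if $\theta_c<\infty$, and from \eqref{below} otherwise.

We fix $\theta_0\in(0,\theta_c)$. For $\theta\in[\theta_0,\theta_c)$ we apply Lemma~\ref{words} with
$$R=K,\qquad D=K_\theta-K,\qquad\phi=c_0\theta_01_B,\qquad\psi=1_B .$$
By \eqref{below}, the reverse of \eqref{exc} holds. By \eqref{flat}, $\rho\ge c_1k_{>L}$, with $c_1>0$ independent of $\theta$ and $L$.

Given $\delta>0$, we choose $\theta$ and then $L$ so that $\sum_{n\le L}A_n=\sum_{n\le L}Z_n\ge1/\delta$. For every $j\ge1$ there is then $v\le(j+1)L$ such that
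$$A^{*(j+1)}_v\ge\frac{\delta^{-j-1}}{(j+1)L+1}.$$
By assumption, $p^{\theta1_B}\approx p$. Hence, for $n\ge1$,
$$A^{*(j+1)}_v\rho^{*j}_n\le Z_{n+v}\le Ck_{n+v}\le Ck_n .$$
It follows that $(k_{>L})^{*j}\le C(2\delta/c_1)^jk$, with $C$ independent of $j$. This is \eqref{S}.
\end{proof}

\begin{example}
Both \eqref{glob} and \eqref{loc} hold if $k_ik_n/k_{n+i}\le e_i$ for $i\le n$, where $\sum e_i<\infty$. This is the case for a subcritical symmetric $p$ with $k(t)\le Ck(2t)$ for $t\ge1$; we take $e_i=Ck_i$. It is also the case if $k(t)\approx t^ae^{-bt^\gamma}$ for $t\ge1$, where $b>0$ and $0<\gamma<1$; we take $e_i=Ci^ae^{-b(2-2^\gamma)i^\gamma}$. For all such $p$ the conjecture is true.

For instance, let $X$ be the universal cover of a compact manifold of negative curvature, and let $\lambda_0$ be the bottom of the spectrum of $-\Delta$ on $X$. By \cite{LL}, $e^{\lambda_0t}p(t,o,o)\approx t^{-3/2}$ for $t\ge1$. We apply Theorem~\ref{exact} to $e^{\lambda_0t}p$. It shows that \eqref{conj} holds for every bounded compactly supported $V$ such that $\Delta+\lambda_0+V$ is subcritical.
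\end{example}

\begin{example}\label{counter}
Let $d\ge1$, let $0\le V\in C_c^\infty(\real^d)$, $V\not\equiv0$, and let $0\le\omega(t)=o(t)$ as $t\to\infty$. For bounded $W\ge0$ we denote by $k^W(t)$ the heat kernel of $\Delta-W$ at $(t,0,0)$. It is nonincreasing in $t$. We will construct a smooth $W\ge0$, $W\not\equiv0$, vanishing at infinity, such that
\begin{equation}\label{blow}
\limsup_{t\to\infty}\ \frac{k^W(t)}{\sup_{|s-t|\le\omega(t)}k^{W+V}(s)}=\infty .
\end{equation}

Suppose that $W_n\colon\real^d\to[0,1]$ is smooth and equals $2^{-n}$ outside a compact set. Suppose also that $W_n=0$ on a ball whose first Dirichlet eigenvalue is less than $2^{-n}$. The operators $-\Delta+W_n$ and $-\Delta+W_n+V$ have essential spectrum $[2^{-n},\infty)$. Let $\lambda_n\le\tilde\lambda_n$ be the bottoms of their spectra. Then $\lambda_n<2^{-n}$ is an eigenvalue with a positive eigenfunction.

We claim that $\tilde\lambda_n>\lambda_n$. Otherwise $\tilde\lambda_n$ would also have a positive normalized eigenfunction $u$, and then $\lambda_n\le\tilde\lambda_n-\int Vu^2<\tilde\lambda_n$, a contradiction.

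By the spectral theorem, $k^{W_n}(t)\ge ce^{-\lambda_nt}$ and $k^{W_n+V}(t)\le Ce^{-\tilde\lambda_nt}$ for $t\ge1$. Since $\omega(t)=o(t)$, there is $t_n\ge n$ with $\omega(t_n)\le t_n/2$ such that
\begin{equation}\label{stage}
k^{W}(t_n)>n\,k^{W+V}(t_n-\omega(t_n))
\end{equation}
for $W=W_n$. The probability that a Brownian bridge from $0$ to $0$ of a given duration leaves $\{|x|<R\}$ tends to zero as $R\to\infty$. By the Feynman--Kac formula, there is therefore $R_n$ such that \eqref{stage} holds for every $W\colon\real^d\to[0,1]$ which equals $W_n$ on $\{|x|\le R_n\}$. We may assume that $R_n\ge R_{n-1}+1$, and that $W_n=2^{-n}$ for $|x|\ge R_n-1$.

We now choose $W_{n+1}$ with the properties required above, equal to $W_n$ for $|x|\le R_n$ and at most $2^{-n}$ elsewhere. Starting from any suitable $W_1$, we let $W=\lim W_n$. This function is smooth, nontrivial and vanishes at infinity. It satisfies \eqref{stage} for all $n$, hence \eqref{blow}.

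For both $\Delta-W$ and $\Delta-W-V$ the constant $1$ is a positive supersolution which is not a solution. So both operators are subcritical \cite{P13}. Both spectra reach $0$, so there is no exponential decay. Thus \eqref{window} holds, but it fails if $\ve t$ is replaced by $\omega(t)$.

In particular, \eqref{conj} is false. By Theorem~\ref{exact}(b), the heat kernel of $\Delta-W$ violates \eqref{glob}. Therefore it is not comparable with its perturbation by {\it any} nontrivial bounded compactly supported potential of constant sign.
\end{example}

Theorem~\ref{exact} concerns symmetric kernels, and we do not have an equally explicit criterion for \eqref{conj} without symmetry. A related question is whether $p(t,x,y)/p(t,o,o)$ converges as $t\to\infty$. This may fail, see \cite{K,Li}, and our proofs do not use it. Estimates of von Neumann series of symmetric quasi-metric kernels up to the critical coupling can be found in \cite{FNV}.

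\end{document}
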